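\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Small doubling and spans]{A short proof that sets with small doubling correlate with spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of an abelian group with $|A+A| \leq K|A|$. Sanders showed that, for each $\eta \in (0,1]$, a proportion $K^{-O_\eta(1)}$ of $A$ lies in the $\{-1,0,1\}$-span of $O(K^\eta\log |A|)$ elements. We give a short proof which uses only the basic properties of Shannon entropy. It also shows that a proportion $1/(2K)$ of $A$ lies in the span of $\exp(O(\sqrt{\log 2K}))\log |A|$ elements.
\end{abstract}

\maketitle

\section{Introduction}

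Throughout, $G$ is an abelian group and logarithms are natural. Given a finite set $\mathcal{L} \subset G$, we write $\Span(\mathcal{L})$ for the set of sums $\sum_{x \in \mathcal{L}}\sigma_x x$ with every $\sigma_x \in \{-1,0,1\}$. We call $\mathcal{L}$ \emph{dissociated} if its subsets have distinct sums. The two notions are linked by the fact that a finite set lies in the span of any maximal dissociated subset of itself.

The use of spans to describe sets with small doubling goes back to Shkredov \cite{Shk}. He and Sanders (see \cite[Theorem 1.2]{SanShk}) found that if $|A+A| \leq K|A|$ then $O(K\log |A|)$ elements suffice to span all of $A$. The main theorem of \cite{San} says that far fewer are needed to span a polynomial proportion of $A$. We shall prove it with the following explicit constants.

\begin{theorem}[{Sanders \cite[Theorem 1.3]{San}}]\label{thm.sanders}
Suppose that $A \subset G$ is finite, $|A| \geq 2$ and $|A+A| \leq K|A|$. Let $\eta \in (0,1]$ and put $M:=2^{\lceil 4/\eta\rceil}$. Then some $\mathcal{L} \subset A$ satisfies
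\[
|A \cap \Span(\mathcal{L})| \geq K^{-M}|A| \quad\text{and}\quad |\mathcal{L}| \leq 36K^{\eta}\log |A|.
\]
\end{theorem}

Since $M=\exp(O(\eta^{-1}))$, this is the full statement of \cite{San}, uniformly in $\eta$ and $K$. (The condition $|A| \geq 2$ is implicit there, as $\log 1=0$.)

The original proof has three ingredients. The first is a proposition from \cite{SanBS} which produces a large symmetry set by iterating an intersection argument of Katz and Koester \cite{KK}. The second is Chang's theorem \cite{Cha}, which rests on Rudin's inequality, and the third is Pl\"unnecke's inequality. Schoen and Shkredov \cite[Corollary 16]{SS} obtain bounds of the same shape by combining a related iteration of Schoen \cite{Sch} with a theorem of Shkredov and Yekhanin \cite{SY} on additive energy. In both arguments one passes to about $\eta^{-1}$ successively smaller subsets of $A$, roughly squaring the density each time.

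We need none of these tools, and we pass to a subset only once: the set we want is found inside a single fibre $A \cap (z-A)$. As a result the density does not depend on $\eta$.

\begin{theorem}\label{thm.main}
Suppose that $A$, $K$, $\eta$ and $M$ are as in Theorem \ref{thm.sanders}. Then there is a set $R \subset A$ with
\[
|R| \geq \tfrac12(K^{-1}+K^{-2})|A|
\]
all of whose dissociated subsets have size at most $18K^\eta\log (K^M|A|)$.
\end{theorem}

Taking $\eta=(1+\log K)^{-1/2}$ gives a subset of size at least $|A|/(2K)$ whose dissociated subsets have size at most $\exp(O(\sqrt{\log 2K}))\log |A|$. The corresponding statement with $K^{-O(1)}|A|$ and $K^{o(1)}\log |A|$ is noted in the introduction to \cite{SS} as a consequence of the polynomial Fre{\u\i}man-Ruzsa conjecture.

The density is also close to best possible. If $F$ is a finite abelian group and $A=F \times \{e_1,\dots,e_N\} \subset F \times \mathbb{Z}^N$, then we may take $K=(N+1)/2$, and the span of $d$ elements contains at most $d|A|/N$ points of $A$. Letting $|F|$ be any fixed power of $N$, we see that Theorem \ref{thm.main} cannot hold with density $K^{-c}$ for any $c<1-\eta$.

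The comparison of sums with fibres which drives the proof comes from the work of Green, Manners and Tao \cite{GMT} and of Gowers, Green, Manners and Tao \cite{GGMT}. Raghavan \cite{Rag} has applied it to iterated sums in arbitrary abelian groups. In \cite{GGMT} and \cite{Rag} it is used on a minimiser of an entropy functional; here we use it on the uniform distribution on $A$, and choose the number of summands by the pigeonhole principle. A similar pigeonholing of entropy increments, over consecutive rather than dyadic scales, appears in the work of Polcyn, Reiher and Schoen \cite{PRS} on Bogolyubov's lemma.

In \S\ref{sec.ent} we recall what we need about entropy. We show in \S\ref{sec.diss} that adding a random element of a large dissociated set increases entropy substantially, and in \S\ref{sec.fib} that adding a random element of a fibre to a suitable variable does not. The theorems follow in \S\ref{sec.proof} on comparing the two.

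\section{Entropy and sums}\label{sec.ent}

All our random variables take finitely many values, and those which are added take values in $G$. We write $H(X)$ for Shannon entropy, and $H(X \mid Y)=H(X,Y)-H(Y)$ for the average over $y$ of the entropy of $X$ conditioned on $Y=y$. We use three textbook facts (see \cite[Chapter 2]{CT}):
\begin{enumerate}
\item if $X$ takes values in $S$ then $H(X) \leq \log |S|$, with equality if $X$ is uniform on $S$;
\item if $X$ and $Y$ are independent then $H(X,Y)=H(X)+H(Y)$;
\item conditioning does not increase entropy: $H(X \mid Y) \leq H(X \mid f(Y)) \leq H(X)$ for any function $f$.
\end{enumerate}
The pairs $(U,U+W)$ and $(U,W)$ determine each other, so for independent $U$ and $W$ we have
\begin{equation}\label{eqn.fibre}
H(U \mid U+W)=H(U)+H(W)-H(U+W).
\end{equation}
This gives the following well-known inequality of Kaimanovich and Vershik \cite{KV} and Madiman \cite{Mad}.

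\begin{lemma}\label{lem.kv}
Suppose that $U$, $V$ and $W$ are independent. Then
\[
0 \leq H(U+V+W)-H(V+W) \leq H(U+W)-H(W).
\]
\end{lemma}
\begin{proof}
We have
\[
H(U) \geq H(U \mid U+V+W) \geq H(U \mid U+W,V)=H(U \mid U+W).
\]
Subtract each term from $H(U)$ and apply (\ref{eqn.fibre}).
\end{proof}

In particular, adding an independent variable never decreases entropy.

\section{An entropic version of Shkredov's theorem}\label{sec.diss}

The next result is an analogue for random variables of \cite[Proposition 3.1]{San}. Its proof parallels the counting argument of \cite[Theorem 13]{SS}, with Lemma \ref{lem.kv} in the place of Pl\"unnecke's inequality.

\begin{proposition}\label{prop.diss}
Suppose that $n$ and $k$ are positive integers, and that $U$ is uniform on a dissociated set of size $nk$ and independent of the pair $(W,T)$. Then
\[
H(W+U \mid T)-H(W \mid T) \geq \log k-\frac{1}{n}H(W \mid T).
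\]
\end{proposition}
\begin{proof}
Both sides are averages over the values of $T$, so we may assume that $T$ is constant. Split the dissociated set into $n$ blocks of size $k$, and let $U_1,\dots,U_n$ be uniform on the respective blocks, with $W,U_1,\dots,U_n$ independent. By dissociativity $U_1+\dots+U_n$ is uniform on $k^n$ values. Hence, by repeated use of Lemma \ref{lem.kv},
\[
n\log k \leq H(W+U_1+\dots+U_n) \leq H(W)+\sum_{i=1}^n\big(H(W+U_i)-H(W)\big).
\]
The mean of the numbers $H(W+U_i)$ is the entropy of $W+U$ conditioned on the block containing $U$, and so is at most $H(W+U)$. It remains to divide by $n$.
\end{proof}

\section{Growth along fibres}\label{sec.fib}

Let $h_m$ be the entropy of a sum of $m$ independent uniform elements of $A$. By (\ref{eqn.fibre}), one half of a sum of length $2m$ has entropy $2h_m-h_{2m}$ when we condition on the whole. Any linear growth in $h_m$ cancels from this expression, so we look for a scale at which the growth is nearly linear.

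\begin{proposition}\label{prop.fib}
Suppose that $A \subset G$ is finite and non-empty with $|A+A| \leq K|A|$, that $X$ and $X'$ are independent and uniform on $A$, and that $J$ is a positive integer. Then there is a pair $(W,T)$, independent of $(X,X')$, such that $H(W \mid T) \leq \log (K^{2^J}|A|)$ and
\[
H(W+X \mid T,X+X')-H(W \mid T) \leq \frac{2\log K}{J}.
\]
\end{proposition}
\begin{proof}
Put $\Delta_m:=h_{m+1}-h_m$. Since $h_1=\log |A|$ and $h_2 \leq \log |A+A|$, Lemma \ref{lem.kv} gives
\[
\log K \geq \Delta_1 \geq \Delta_2 \geq \dots \geq 0.
\]
The sum of $\Delta_m-\Delta_{2m+1}$ over $m=1,3,7,\dots,2^J-1$ telescopes, so one of these $J$ values of $m$ has $\Delta_m-\Delta_{2m+1} \leq J^{-1}\log K$.

Let $W$ and $W'$ each be a sum of $m$ new independent uniform elements of $A$, and put $T:=W+W'$. Then $H(W \mid T) \leq h_m \leq \log |A|+(m-1)\log K$, which gives the first claim. By (\ref{eqn.fibre}) we have $H(W \mid T)=2h_m-h_{2m}$ and
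\begin{align*}
H(W+X \mid T,X+X') &\leq H\big(W+X \mid (W+X)+(W'+X')\big)\\
&=2h_{m+1}-h_{2m+2}.
\end{align*}
The difference in the second claim is therefore at most
\[
2\Delta_m-\Delta_{2m}-\Delta_{2m+1} \leq 2(\Delta_m-\Delta_{2m+1}) \leq \frac{2\log K}{J}. \qedhere
\]
\end{proof}

\section{The proof of Theorems \ref{thm.sanders} and \ref{thm.main}}\label{sec.proof}

We remove large dissociated sets from each fibre for as long as we can, a device which goes back to Bourgain (see \cite[Lemma 2.1]{SanShk}). The two propositions will show that, on average, at least half of the fibre survives.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $X$, $X'$, $W$ and $T$ be as in Proposition \ref{prop.fib} with $J:=\lceil 4/\eta\rceil$, and put
\[
Z:=X+X', \qquad n:=\lceil \log (K^M|A|)\rceil, \qquad k:=\lceil e^2K^\eta\rceil.
\]
Then $H(W \mid T) \leq n$. Also $k \leq 9K^\eta$ and, since $|A| \geq 2$, we have $n \leq 2\log (K^M|A|)$.

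For each $z \in A+A$, partition $A \cap (z-A)$ into dissociated sets of size $nk$ and a (possibly empty) remainder $R_z$ which contains no such set. It suffices to show that some $R_z$ is large. Let $P$ be the part of $A \cap (Z-A)$ containing $X$, and put $p:=\mathbb{P}(X \notin R_Z)$.

Conditioned on any value of $(Z,P)$, the variable $X$ is uniform on $P$ and independent of $(W,T)$, and the distribution of $(W,T)$ is unchanged. Adding $X$ to $W$ therefore does not decrease the entropy given $T$. If $P \neq R_Z$ then, by Proposition \ref{prop.diss}, it increases this entropy by at least
\[
\log k-1 \geq 1+\eta\log K \geq \eta(1+\log K).
\]
Averaging over $(Z,P)$ and then using Proposition \ref{prop.fib}, we get
\begin{align*}
p\eta(1+\log K) &\leq H(W+X \mid T,Z,P)-H(W \mid T)\\
&\leq H(W+X \mid T,Z)-H(W \mid T) \leq \frac{\eta}{2}\log K.
\end{align*}
Thus $2p \leq 1-(1+\log K)^{-1} \leq 1-K^{-1}$, and so
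\[
\frac{1+K^{-1}}{2} \leq 1-p=\frac{1}{|A|^2}\sum_{z \in A+A}|R_z| \leq \frac{K}{|A|}\max_{z \in A+A}|R_z|.
\]
We take $R$ to be a largest remainder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sanders}]
If $|A| \leq K^M$ then we may take $\mathcal{L}=\{a\}$ for any $a \in A$. Otherwise let $\mathcal{L}$ be a maximal dissociated subset of the set $R$ given by Theorem \ref{thm.main}. Then $|\mathcal{L}| \leq 36K^\eta\log |A|$, and $A \cap \Span(\mathcal{L})$ contains $R$, which has at least $K^{-2}|A| \geq K^{-M}|A|$ elements.
\end{proof}

\end{document}
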